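\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Hs}{\cH_{\mathrm{scat}}}
\newcommand{\Hi}{\cH_{\mathrm{int}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Scattering with conical decay: a short proof]{A short proof of the scattering theorem for Schr\"odinger operators with conical decay}
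\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Black and Malinovitch on potentials that are short-range inside a collection of cones. The theorem says that the wave operator exists, and it describes its range and the orthogonal complement of its range by where states travel in phase space. Our proof needs neither the inverse wave operator nor the method of non-stationary phase. It covers arbitrary collections of cones of any aperture, including non-convex cones, for which the original argument has a gap. The spatial description for wide cones follows from the same estimate.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{Intro}

In this paper, we reprove the main theorem of Black and Malinovitch \cite{BM}. It concerns $H=H_0+V$ on $L^2(\R^d)$, where $H_0=-\frac12\Delta$ and the bounded potential $V$ is required to decay only inside some cones.

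For background, suppose first that $\|\chi_{\{|y|>r\}}V\|_\infty$ is integrable in $r$. Enss \cite{Enss} showed that the wave operator
\[
\Omega=\operatorname*{s-lim}_{t\to\infty}e^{itH}e^{-itH_0}
\]
then maps onto the continuous subspace of $H$. He split a state into outgoing and incoming parts, a method developed by Simon \cite{Simon} and recast in terms of coherent states by Davies \cite{Davies}. For time-dependent potentials, phase space descriptions of $\Ran(\Omega)$ were given by Kitada and Yajima \cite{KY} and by Yoneyama and Kato \cite{YK}.

If $V$ fails to decay in some directions, a continuous state may interact with it forever. Black and Malinovitch described such states dynamically, first for potentials concentrated near a subspace \cite{BMsub} and then for potentials decaying in cones \cite{BM}. In the second paper they define a space $\Hs$ of states that concentrate in an outgoing region of phase space and a space $\Hi$ of states that leave every such region. Their theorem is that $\Ran(\Omega)=\overline{\Hs}$ and $\Ran(\Omega)^\perp=\Hi$. Theirs is the only proof we know of. It establishes the four inclusions one at a time, one of them by constructing the inverse wave operator and locating its momentum support. It relies on five properties of a phase space observable, three taken from \cite{BMsub} and two proved by non-stationary phase.

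We prove instead the single chain
\begin{equation}\label{chain}
\Ran(\Omega)^\perp\subset\Hi\subset\Hs^\perp\subset\Ran(\Omega)^\perp ,
\end{equation}
which gives both identities. The middle inclusion is immediate from the definitions, and the last is a statement about free waves. For the first, we apply Duhamel's formula and test against one coherent state at a time; orthogonality to $\Ran(\Omega)$ makes the term at infinite time vanish. The inverse wave operator \cite[Theorem 5.3]{BM} and the convergence rates of \cite[Lemma 5.4]{BM} are no longer needed. The localization estimates reduce to two inequalities, each proved in a few lines: Lemma \ref{packet}, from Plancherel's theorem, and Lemma \ref{tail}, from $|e^{i\theta}-1-i\theta|\le\theta^2/2$.

The same Duhamel estimate can be run backward in time. This handles non-convex cones, which the theorem allows but for which a geometric step of \cite{BM} fails (Example \ref{nonconvex}). It also replaces the separate incoming estimate \cite[Proposition 5.9]{BM} behind the spatial description.

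The framework is still that of Enss, and the tools have clear precedents. Starting from a state orthogonal to $\Ran(\Omega)$ is the point of view of \cite{BMsub,BM}. The Plancherel computation with a freely evolved window appears in \cite[Section 3]{YK} and \cite[Appendix A]{BM}, and \cite{YK} combines it with Duhamel's formula in both time directions. Removing incoming waves by going back to time zero is an idea of Enss; see \cite{Simon}. The Taylor expansion in Lemma \ref{tail} is a known device, used for example by Amrein and Jacquet \cite[Appendix]{AJ}. What we add is the shorter route through these tools and the non-convex case. No result of these papers is assumed below.

\section{Model}\label{Model}

Fix an arbitrary nonempty collection of open cones $\cC_i=a_i+G_i$, $i\in\cI$, where
\[
G_i=\{y\in\R^d\mid y\cdot e_i>|y|\cos\gamma_i\},\qquad a_i\in\R^d,\quad |e_i|=1,\quad 0<\gamma_i<\pi .
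\]
If $\gamma_i\le\frac\pi2$ then $G_i$ is convex, and if $\gamma_i\ge\frac\pi2$ then its complement $G_i^c$ is convex. For a cone $\cC$ and $r\geq0$, put
\[
A_r(\cC)=\{y\mid d(y,\cC^c)>r\},\qquad \cA_r=\bigcup_{i\in\cI}A_r(\cC_i),\qquad \Gamma=\bigcup_{i\in\cI}G_i .
\]
The sets $\cA_r$ are described by one function, the \emph{depth}
\[
\rho(y)=\sup_{i\in\cI}d(y,\cC_i^c),\qquad\text{so that}\qquad \cA_r=\{\rho>r\}.
\]
As a supremum of $1$-Lipschitz functions, $\rho$ is either finite and $1$-Lipschitz or identically $\infty$.

Throughout, $H=H_0+V$, where $V\in L^\infty(\R^d)$ is real and satisfies the \emph{generalized Enss condition} of \cite{BM}:
\begin{equation}\label{Enss}
g(r):=\|\chi_{\cA_r}V\|_\infty\in L^1([0,\infty),dr).
\end{equation}

\begin{example}[A non-convex cone]\label{nonconvex}
Let $\cC=G=\{y\in\R^2\mid y_2>-|y_1|\}$, so that $\gamma=\frac{3\pi}4$. For $L>1$, the point $x=(-L,-1)$ has depth $(L-1)/\sqrt2$, and the momentum $p=(1,0)$ has depth $1/\sqrt2$. Yet $x+Lp\notin\cC$. So a free particle can start arbitrarily deep in $\cC$, with momentum well inside $G$, and still hit the potential. This contradicts \cite[Proposition 5.1]{BM}, whose proof uses $G+G\subset G$ and is valid for convex cones.
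\end{example}

\section{Definitions and Results}\label{Def}

\subsection{Notation and Conventions}
\begin{itemize}
\item $\cH=L^2(\R^d)$, with inner product linear in the second slot, and $\cS$ is the Schwartz space.
\item $\hat u(\xi)=\cF u(\xi)=(2\pi)^{-d/2}\int e^{-iy\cdot\xi}u(y)\,dy$.
\item $B_r(x)$ is the open ball, $B_r=B_r(0)$, and $\chi_U$ is the indicator function of $U$.
\item $\psi_t=e^{-itH}\psi$ and $\Omega(t)=e^{itH}e^{-itH_0}$. Limits in $t$ are taken as $t\to+\infty$.
\item $\cD=\{\varphi\in\cH\mid\hat\varphi=0\text{ a.e.\ outside }\Gamma\}$. For $\varphi\in\cD$ we set $\Omega\varphi=\lim\Omega(t)\varphi$, and $\Ran(\Omega)=\Omega(\cD)$.
\item $\cD_0=\{\varphi\mid\hat\varphi\in C_c^\infty(G_i)\text{ for some }i\}$. By a partition of unity, its span is dense in $\cD$.
\item $w_{x,p}(y)=e^{ip\cdot(y-x)}w(y-x)$. Its Fourier transform is $e^{-ix\cdot\xi}\hat w(\xi-p)$.
\end{itemize}

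\subsection{The scattering and interacting subspaces}
We use the phase space observable of \cite{Davies,BM}. Fix $\eta\in\cS$ with $\|\eta\|=1$ and $\supp\hat\eta\subset B_1$. For $\delta>0$ let $\eta^\delta(y)=\delta^{d/2}\eta(\delta y)$, so that the coherent state $\eta^\delta_{x,p}$ has Fourier support in $B_\delta(p)$. For Borel $E\subset\R^{2d}$, define a seminorm $\|\cdot\|_E$, which depends on $\delta$, and an operator $P_\delta(E)$ by
\[
\|u\|_E^2=\ip{u}{P_\delta(E)u}=(2\pi)^{-d}\iint_E|\ip{\eta^\delta_{x,p}}{u}|^2\,dx\,dp .
\]
The following lemma is proved in Appendix \ref{App}.

\begin{lemma}\label{packet}
Let $u\in\cH$. Then $\|u\|_{\R^{2d}}=\|u\|$. If $s\in\R$, $R>0$, and the Borel set $U\subset\R^d$ contains $B_R(x+sp)$ for every $(x,p)\in E$, then
\begin{equation}\label{packetEq}
\|e^{isH_0}u\|_E\le\|\chi_Uu\|+\|\chi_{B_R^c}e^{-isH_0}\eta^\delta\|\,\|u\| .
\end{equation}
\end{lemma}

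In particular $0\le P_\delta(E)\le1$ and $1-P_\delta(E)=P_\delta(E^c)$. Hence
\begin{equation}\label{equiv}
\|P_\delta(E)u\|^2\le\|u\|_E^2\le\|u\|\,\|P_\delta(E)u\| .
\end{equation}
The outgoing sets and the two subspaces are
\begin{align*}
\cW_{n,m}&=\bigcup_{i\in\cI}A_n(\cC_i)\times A_m(G_i),\\
\Hs&=\{\psi\in\cH\mid\exists v,m,\delta_0>0\ \ \forall\delta\in(0,\delta_0):\ \|(1-P_\delta(\cW_{vt,m}))\psi_t\|\to0\},\\
\Hi&=\{\psi\in\cH\mid\forall v,m>0\ \ \exists\delta_0>0\ \ \forall\delta\in(0,\delta_0):\ \|P_\delta(\cW_{vt,m})\psi_t\|\to0\}.
\end{align*}
By \eqref{equiv}, the two limits are equivalent to $\|\psi_t\|_{\cW_{vt,m}^c}\to0$ and $\|\psi_t\|_{\cW_{vt,m}}\to0$, respectively. The first persists when $v$ and $m$ are decreased, so $\Hs$ is a linear subspace.

Here is the main theorem, \cite[Theorem 3.2]{BM}.

\begin{theorem}\label{main}
Let $V\in L^\infty(\R^d)$ be real and satisfy \eqref{Enss} for some collection of cones.
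\begin{enumerate}
\item[(i)] (Existence) The limit $\Omega\varphi$ exists for every $\varphi\in\cD$, and $\sigma(H_0)\subset\sigma_{\mathrm{ac}}(H)$.
\item[(ii)] (Dynamical description) $\Ran(\Omega)=\overline{\Hs}$ and $\Ran(\Omega)^\perp=\Hi$.
\end{enumerate}
\end{theorem}

We also recover its spatial companion, \cite[Theorem 3.3]{BM}.

\begin{theorem}\label{spatial}
Suppose in addition that $\gamma_i\ge\frac\pi2$ for all $i$ and that $\rho$ is finite. Then
\begin{align*}
\Ran(\Omega)&=\overline{\{\psi\in\cH\mid\exists v>0:\ \|\chi_{\cA_{vt}^c}\psi_t\|\to0\}},\\
\Ran(\Omega)^\perp&=\{\psi\in\cH\mid\forall v>0:\ \|\chi_{\cA_{vt}}\psi_t\|\to0\}.
\end{align*}
\end{theorem}

Finiteness of $\rho$ is not stated in \cite{BM}. It follows from \eqref{Enss} unless $V=0$, and Example \ref{degenerate} shows that Theorem \ref{spatial} needs it. Theorem \ref{main} does not.

\begin{remark}
Three points of notation in \cite{BM} need comment. There $\cD$ is written as the closure of a union of subspaces; the closed span is meant, as the examples with $\cD=\cH$ show. The first display defining $\Hs$ quantifies over $m$ but omits it from the outgoing set; we use the definition as restated and used in \cite[Section 5.1]{BM}. Finally, $A_r(\cC)$ is defined by distance, as here, and then identified with a translate of $\cC$. That identification requires convexity, and we do not use it.
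\end{remark}

\section{Existence of the Wave Operator $\Omega$}\label{Existence}

The next lemma is our only dispersive estimate.

\begin{lemma}\label{tail}
Let $\varphi\in\cS$ and $K=\supp\hat\varphi$. For all $s\ne0$,
\[
\|\chi_{(sK)^c}e^{-isH_0}\varphi\|\le\frac{\||y|^4\varphi\|}{8s^2}.
\]
\end{lemma}
\begin{proof}
Put $\theta(y)=|y|^2/(2s)$. Expanding the square in the kernel $(2\pi is)^{-d/2}e^{i|z-y|^2/(2s)}$ of $e^{-isH_0}$ gives
\[
|e^{-isH_0}\varphi(s\xi)|=|s|^{-d/2}|\cF(e^{i\theta}\varphi)(\xi)|.
\]
So the norm to be bounded equals $\|\chi_{K^c}\cF(e^{i\theta}\varphi)\|$. Since $\cF((1+i\theta)\varphi)=\hat\varphi-\frac{i}{2s}\Delta\hat\varphi$ vanishes outside $K$, this is at most $\|(e^{i\theta}-1-i\theta)\varphi\|\le\frac12\|\theta^2\varphi\|$.
\end{proof}

\begin{proof}[Proof of part (i) of Theorem \ref{main}]
Let $\varphi\in\cD_0$, and choose $i$ and $m>0$ with $\supp\hat\varphi\subset A_{3m}(G_i)$. For $\xi\in\supp\hat\varphi$ and $t>|a_i|/m$ we have $d(t\xi,\cC_i^c)>3mt-|a_i|>2mt$. Lemma \ref{tail} therefore gives
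\begin{equation}\label{free}
\|\chi_{A_{2mt}(\cC_i)^c}e^{-itH_0}\varphi\|=O(t^{-2}).
\end{equation}
We now follow Cook \cite{Cook}. The function
\[
\Big\|\frac{d}{dt}\Omega(t)\varphi\Big\|=\|Ve^{-itH_0}\varphi\|\le g(2mt)\|\varphi\|+O(t^{-2})
\]
is integrable at infinity, so $\Omega\varphi$ exists. By linearity and density, $\Omega$ exists on $\cD$ and is an isometry there. In particular, $\Ran(\Omega)$ is closed.

The free group preserves $\cD$, and $e^{-isH}\Omega=\Omega e^{-isH_0}$ on $\cD$. Thus the part of $H$ in $\Ran(\Omega)$ is unitarily equivalent to multiplication by $|\xi|^2/2$ on $L^2(\Gamma)$. Since $\Gamma$ is a nonempty open cone, this operator is absolutely continuous with spectrum $[0,\infty)=\sigma(H_0)$.
\end{proof}

\section{Description of $\Ran(\Omega)$ and $\Ran(\Omega)^\perp$}\label{Description}

We prove the last inclusion in \eqref{chain}, then the first, and then close the chain.

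\subsection{States in $\Ran(\Omega)$}

\begin{proposition}\label{range}
$\Omega(\cD_0)\subset\Hs$. Consequently, $\Hs^\perp\subset\Ran(\Omega)^\perp$.
\end{proposition}
\begin{proof}
Take $\varphi$, $i$, and $m$ as in \eqref{free}, let $\delta<m$, and write $u=e^{-itH_0}\varphi$. If $(x,p)\notin\cW_{mt,m}$, then $p\notin A_m(G_i)$ or $x\notin A_{mt}(\cC_i)$. In the first case $\ip{\eta^\delta_{x,p}}{u}=0$, because the Fourier supports are disjoint. Using \eqref{packetEq} with $s=0$ and $R=mt$, and then \eqref{free}, we get
\[
\|u\|_{\cW_{mt,m}^c}\le\|u\|_{A_{mt}(\cC_i)^c\times\R^d}
\le\|\chi_{A_{2mt}(\cC_i)^c}u\|+\|\chi_{B_{mt}^c}\eta^\delta\|\,\|\varphi\|\to0 .
\]
Since $\|e^{-itH}\Omega\varphi-u\|\to0$, it follows that $\Omega\varphi\in\Hs$. The second claim holds because $\Omega(\cD_0)$ spans a dense subspace of $\Ran(\Omega)$.
\end{proof}

\subsection{States in $\Ran(\Omega)^\perp$}
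For $c,t>0$, consider the closed sets of phase space points whose free trajectories stay deep in the future, or in the past:
\begin{align*}
E_t^+&=\{(x,p)\mid\rho(x+sp)\ge c(t+|s|)\text{ for all }s\in[0,\infty),\text{ and }B_c(p)\subset\Gamma\},\\
E_t^-&=\{(x,p)\mid\rho(x+sp)\ge c(t+|s|)\text{ for all }s\in[-t,0]\}.
\end{align*}
A reader who wants Theorem \ref{main} only for convex cones may ignore $E_t^-$.

\begin{proposition}\label{geometry}
Let $v,m>0$ and $c=\min(m,v/3)$.
\begin{enumerate}
\item[(a)] If $G_i$ is convex, then $A_{vt}(\cC_i)\times A_m(G_i)\subset E_t^+$.
\item[(b)] If $G_i^c$ is convex, then $A_{vt}(\cC_i)\times\R^d\subset E_t^+\cup E_t^-$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) We have $B_{vt}(x)\subset\cC_i$ and $B_m(p)\subset G_i$. For $s\ge0$, convexity gives $\cC_i+sG_i\subset\cC_i$. Hence $B_{vt+ms}(x+sp)\subset\cC_i$, and $\rho(x+sp)\ge vt+ms\ge c(t+s)$.

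(b) Separate the ball $B_{vt}(x-a_i)$ from the convex cone $G_i^c$. This gives a unit vector $\nu$ with $\{y\mid y\cdot\nu>0\}\subset G_i$ and $(x-a_i)\cdot\nu\ge vt$. Therefore
\[
\rho(x+sp)\ge 3ct+s\,p\cdot\nu\qquad\text{for all }s\in\R .
\]
If $p\cdot\nu\ge c$, then $B_c(p)\subset G_i$ and $(x,p)\in E_t^+$. If $p\cdot\nu<c$, then for $s\in[-t,0]$ the right side is at least $3ct-c|s|\ge c(t+|s|)$, so $(x,p)\in E_t^-$.
\end{proof}

The main estimate treats both sets together.

\begin{lemma}\label{key}
Let $0<\delta<c$ and $\psi\in\cH$.
\begin{enumerate}
\item[(a)] If $\psi\perp\Ran(\Omega)$, then $\|\psi_t\|_{E_t^+}\to0$.
\item[(b)] If $\rho$ is finite, then $\|\psi_t\|_{E_t^-}\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $I^+=[0,\infty)$, $I^-=[-t,0]$, $\varepsilon=c-\delta$, and
\[
\tau(t,s)=\|\chi_{B_{\delta(t+|s|)}^c}e^{-isH_0}\eta^\delta\| .
\]
For fixed $s$ we have $\tau(t,s)\to0$. Also $\tau(t,s)\le\min(1,Cs^{-2})$ by Lemma \ref{tail}, with $C$ independent of $t$. By \eqref{Enss} and dominated convergence,
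\[
\beta(t):=\int_\R\Big(g\big(\varepsilon(t+|s|)\big)+\|V\|_\infty\,\tau(t,s)\Big)\,ds\to0 .
\]
If $(x,p)\in E_t^\pm$ and $s\in I^\pm$, then $\rho>\varepsilon(t+|s|)$ on $B_{\delta(t+|s|)}(x+sp)$. So \eqref{packetEq} gives
\begin{equation}\label{deep}
\|e^{isH_0}u\|_{E_t^\pm}\le\|\chi_{\cA_{\varepsilon(t+|s|)}}u\|+\tau(t,s)\|u\|\qquad(u\in\cH,\ s\in I^\pm).
\end{equation}
Apply this with $u=V\psi_{t+s}$ in Duhamel's formula
\[
\psi_t-e^{iSH_0}\psi_{t+S}=i\int_0^Se^{isH_0}V\psi_{t+s}\,ds,
\]
which holds for every $\psi\in\cH$ because $V$ is bounded. The result is
\begin{equation}\label{duhamel}
\|\psi_t-e^{iSH_0}\psi_{t+S}\|_{E_t^\pm}\le\beta(t)\|\psi\|\qquad(S\in I^\pm).
\end{equation}

(a) Fix $t$ and let $S\to\infty$. For $(x,p)\in E_t^+$, the vector $\varphi=e^{itH_0}\eta^\delta_{x,p}$ lies in $\cD$, since $B_\delta(p)\subset\Gamma$. Thus
\[
\ip{\eta^\delta_{x,p}}{e^{iSH_0}\psi_{t+S}}=\ip{\Omega(t+S)\varphi}{\psi}\longrightarrow\ip{\Omega\varphi}{\psi}=0 .
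\]
Fatou's lemma, applied to the $(x,p)$ integral in \eqref{duhamel}, gives $\|\psi_t\|_{E_t^+}\le\beta(t)\|\psi\|$.

(b) Take $S=-t$ in \eqref{duhamel}, and $s=-t$, $u=\psi$ in \eqref{deep}. Then
\[
\|\psi_t\|_{E_t^-}\le\|\chi_{\cA_{2\varepsilon t}}\psi\|+\big(\tau(t,-t)+\beta(t)\big)\|\psi\| .
\]
This tends to $0$, since the sets $\cA_r$ decrease to the empty set when $\rho$ is finite.
\end{proof}

\begin{proof}[Proof of part (ii) of Theorem \ref{main}]
Let $\psi\perp\Ran(\Omega)$, $v,m>0$, and $\delta<c=\min(m,v/3)$. By Proposition \ref{geometry}, $\cW_{vt,m}\subset E_t^+\cup E_t^-$. If $\rho\equiv\infty$, then $\cW_{vt,m}\subset E_t^+$ directly from the definitions. In either case, Lemma \ref{key} gives $\|\psi_t\|_{\cW_{vt,m}}\to0$. Thus $\Ran(\Omega)^\perp\subset\Hi$.

Next, let $\psi\in\Hs$, with parameters $v$ and $m$, and let $\psi'\in\Hi$. For small enough $\delta$,
\begin{equation}\label{orth}
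\ip{\psi}{\psi'}=\ip{(1-P_\delta(\cW_{vt,m}))\psi_t}{\psi'_t}+\ip{\psi_t}{P_\delta(\cW_{vt,m})\psi'_t}\to0 .
\end{equation}
Thus $\Hi\subset\Hs^\perp$. Proposition \ref{range} completes the chain \eqref{chain}, so $\Ran(\Omega)^\perp=\Hi=\Hs^\perp$. Since $\Hs$ is linear and $\Ran(\Omega)$ is closed, taking orthogonal complements gives $\Ran(\Omega)=\overline{\Hs}$.
\end{proof}

\subsection{Spatial characterizations}

\begin{proof}[Proof of Theorem \ref{spatial}]
Let $\Hs'$ and $\Hi'$ be the two subspaces in braces in the statement. It suffices to check \eqref{chain} for them. By \eqref{free} we have $\Omega(\cD_0)\subset\Hs'$, which gives the last inclusion. The middle one is \eqref{orth} with $\chi_{\cA_{vt}}$ in place of $P_\delta(\cW_{vt,m})$.

For the first, let $\psi\perp\Ran(\Omega)$, $v>0$, and $\delta<c=v/3$. Proposition \ref{geometry}(b) and Lemma \ref{key} show that $\|\psi_t\|_{\cA_{vt}\times\R^d}\to0$. Now $B_{vt}(y)\subset\cA_{vt}$ whenever $y\in\cA_{2vt}$. So the identity \eqref{plancherel} below, with $w=\eta^\delta$ and $X=\cA_{vt}$, gives
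\[
\|\chi_{B_{vt}}\eta^\delta\|\,\|\chi_{\cA_{2vt}}\psi_t\|\le\|\psi_t\|_{\cA_{vt}\times\R^d}\to0 .
\]
The first factor tends to $1$ and $v$ is arbitrary, so $\psi\in\Hi'$.
\end{proof}

\section{Examples}

\begin{example}[Decay away from a convex set]
Let $K\subsetneq\R^d$ be nonempty, closed, and convex, and take as cones all open half-spaces disjoint from $K$. Then $\rho=d(\cdot,K)$. Under \eqref{Enss}, Theorem \ref{spatial} says that $\psi\perp\Ran(\Omega)$ exactly when, for every $v>0$, the probability of finding $\psi_t$ farther than $vt$ from $K$ tends to $0$. A point gives short-range scattering, a subspace gives the setting of \cite{BMsub}, and $K=\{y_2\le-|y_1|\}$ gives Example \ref{nonconvex}.
\end{example}

\begin{example}[Infinite depth]\label{degenerate}
Take $V=0$ and $\cC_j=\{y_1>-j\}$ for $j=1,2,\dots$. Then $\cA_r=\R^d$ for all $r$, so $\chi_{\cA_{vt}^c}\psi_t=0$ for every state. But $\Ran(\Omega)=\cD$ contains only states with momenta in $\{\xi_1>0\}$. Thus Theorem \ref{spatial} can fail when $\rho\equiv\infty$.
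\end{example}

\appendix
\section{The observable $P_\delta$}\label{App}

\begin{proof}[Proof of Lemma \ref{packet}]
Let $w\in\cS$ and $z\in\R^d$. Up to a factor of modulus one, the function $p\mapsto(2\pi)^{-d/2}\ip{w_{z,p}}{u}$ is the Fourier transform of $\overline{w(\cdot-z)}\,u$. By Plancherel's theorem, for Borel $X\subset\R^d$,
\begin{equation}\label{plancherel}
(2\pi)^{-d}\iint_{X\times\R^d}|\ip{w_{z,p}}{u}|^2\,dz\,dp=\int_{\R^d}|u(y)|^2\int_X|w(y-z)|^2\,dz\,dy .
\end{equation}
Taking $w=\eta^\delta$ and $X=\R^d$ gives $\|u\|_{\R^{2d}}=\|u\|$.

Now take $w=e^{-isH_0}\eta^\delta$, and let $X$ be the closed set $\{z\mid B_R(z)\subset U\}$. Comparing Fourier transforms shows that
\[
e^{-isH_0}\eta^\delta_{x,p}=e^{is|p|^2/2}\,w_{x+sp,p}.
\]
The map $(x,p)\mapsto(x+sp,p)$ preserves measure and sends $E$ into $X\times\R^d$. Hence $\|e^{isH_0}u\|_E^2$ is at most the quantity in \eqref{plancherel}. On its right side, the inner integral is at most $1$ for $y\in U$. For $y\notin U$ it is at most $\|\chi_{B_R^c}w\|^2$, because then $|y-z|\ge R$ for all $z\in X$. This proves \eqref{packetEq}.
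\end{proof}

\end{document}
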